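\documentclass[10pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\newtheorem{quest}[theo]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\su}{\subseteq}
\newcommand{\mi}{\setminus}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fpn}{\mathbb{F}_p^{n}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tow}{\operatorname{tow}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\Stop}{\mathrm{Stop}}
\newcommand{\Last}{\mathrm{Last}}

\title{A tower-type lower bound for the induced arithmetic\\ triangle removal lemma in vector spaces}
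\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The arithmetic removal lemma for a single equation holds in $\Fpn$ with polynomial bounds, by work of Fox and Lov\'asz and of Fox, Lov\'asz and Sauermann. Its induced version, in which points are recolored rather than deleted, is known with tower-type bounds. We prove that a tower is necessary, already for the equation $x+y+z=0$ and for every prime $p$. There is a fixed finite list of colored triangles such that a coloring of $\Fpn$ can be $\eps$-far from avoiding them while their density is one over a tower of twos of height $\eps^{-1/11}$. Moreover, every algorithm testing this three-point property, even adaptively and with two-sided error, needs a tower-type number of queries.
\end{abstract}

\section{Introduction}

Green's arithmetic removal lemma \cite{green} says that subsets of a finite abelian group with few solutions to $x_1+\dots+x_k=0$ can be made solution-free by deleting few elements. Green derived it from an arithmetic regularity lemma, and he showed that this regularity lemma requires tower-type bounds. In vector spaces, removal turns out to be far cheaper than regularity. Throughout, $p$ is a fixed prime and $N=p^n$. The following was proved by Fox and Lov\'asz for $k=3$, and by Fox, Lov\'asz and Sauermann for $k\geq 4$.

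\begin{theo}[\cite{foxlovasz,fls}]\label{theo-fls}
For each $k\geq 3$ there is a constant $C_{p,k}$ with the following property. If $0<\eps<1$ and $X_1,\dots,X_k\su\Fpn$ contain fewer than $\eps^{C_{p,k}}N^{k-1}$ solutions to $x_1+\dots+x_k=0$ with $x_i\in X_i$, then all solutions can be destroyed by deleting fewer than $\eps N$ elements from each set.
\end{theo}

Much of the interest in these bounds comes from property testing. There one wants to know which linear-invariant properties can be tested with a number of queries polynomial in $1/\eps$ (see the open problems in \cite{BGRS12,BGS15}). Most such properties are not monotone, so the relevant removal lemmas are induced ones.

A \emph{triangle} is a triple $(x,y,z)$ of points of $\Fpn$ with $x+y+z=0$. Given $\cH\su[r]^3$ and a coloring $f\colon\Fpn\to[r]$, the triangle is \emph{forbidden} if $(f(x),f(y),f(z))\in\cH$. The coloring is \emph{$\cH$-free} if no triangle of nonzero points is forbidden. It is \emph{$\eps$-far} from $\cH$-free if it differs from every $\cH$-free coloring at more than $\eps N$ points. The induced triangle removal lemma is a special case of theorems of Bhattacharyya, Grigorescu and Shapira for $p=2$, and of Fox, Tidor and Zhao for all $p$.

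\begin{theo}[\cite{BGS15,ftz}]\label{theo-ftz}
For all $r$ and $\eps>0$ there is $\delta>0$ such that, for every $\cH\su[r]^3$, every coloring of $\Fpn$ that is $\eps$-far from $\cH$-free has at least $\delta N^2$ forbidden triangles.
\end{theo}

The bound on $1/\delta$ in \cite{ftz} is of tower type. Tidor and Zhao \cite{tidorzhao} extended the qualitative statement to arbitrary linear patterns. In the two best known instances of Theorem \ref{theo-ftz} the bound is polynomial. One is the linearity test of Blum, Luby and Rubinfeld \cite{blr}, and the other is Theorem \ref{theo-fls} with $k=3$. Alon, Fox and Zhao \cite{afz} also obtained polynomial bounds for bi-induced bipartite patterns. It is therefore natural to hope that the polynomial method makes regularity unnecessary in the induced setting too. Our main result shows that this fails as badly as it can. Let $\tow(1)=2$ and $\tow(h+1)=2^{\tow(h)}$.

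\begin{theo}\label{theo1}
There are an integer $r$ and a set $\cH\su[r]^3$ with the following property. Let $p$ be any prime, let $\eps>0$ be sufficiently small, let $h=\lceil\eps^{-1/11}\rceil$, and let $n$ be sufficiently large. Then there is a coloring of $\Fpn$ that is $\eps$-far from $\cH$-free and has at most $N^2/\tow(h)$ forbidden triangles.
\end{theo}

So the bound of Fox, Tidor and Zhao is of the right type, even for a single equation in three variables. We know of no super-polynomial lower bound for Theorem \ref{theo-ftz} in the literature. In the different setting of ordered binary matrices, polynomial removal was recently shown to fail \cite{openai,wang}.

Theorem \ref{theo1} says that sampling random triangles is a very poor test. In fact there is no good test. An \emph{$\eps$-tester} is a randomized algorithm that queries values of a coloring, possibly adaptively. It must accept $\cH$-free colorings and reject $\eps$-far ones, each with probability at least $2/3$.

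\begin{theo}\label{theo2}
For $\cH$, $p$, $\eps$, $h$ and $n$ as in Theorem \ref{theo1}, every $\eps$-tester for $\cH$-freeness on $\Fpn$ makes more than $\tow(h)$ queries.
\end{theo}

The number of colors $r$ is a large absolute constant, and we have not optimized it or the exponent $1/11$. Our results do not decide whether the non-induced lemma needs a tower in general abelian groups. We also leave the following open.

\begin{quest}
Does the induced removal lemma for the single equation $x_1+\dots+x_k=0$ in $\Fpn$ need tower-type bounds when $k\geq4$?
\end{quest}

We now describe the difficulty in proving Theorem \ref{theo1}. The lower bounds of Gowers \cite{gowers} and Green \cite{green} for regularity lemmas use blocks of rapidly growing size, where the position of a point in one block is an address that selects a test on the next block. We use such blocks as well. But by Theorem \ref{theo-fls}, irregularity alone does not make removal hard. We must force every valid recoloring to read the addressed tests and to combine them. The obvious ways of doing so fail. The sum of two dense sets mixes all addresses together. Intersecting a dense set with a sparse one isolates an address, but the recoloring can alter the sparse intersection at no cost.

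Our solution is to build two dense sets out of Hamming balls, so that a sparse set of differences, which has already been forced, selects one address in both of them. Every address is then read through a dense family of pairs. The recoloring can still destroy a small fraction of the addresses, and we repair this by making the triangle constraints decode an error-correcting code.

To state the key step we need some language. For subsets $P,Q$ of a vector space, put
$$P\oplus Q=\{-x-y\mid x\in P,\ y\in Q\}.$$
A \emph{rule system} consists of finitely many symbols and finitely many rules, each of one of the forms
$$P\cap Q\su R\qquad\text{or}\qquad (P\oplus Q)\cap S\su R.$$
Here $R$ is the \emph{conclusion}, and $S$ is the \emph{filter}, which may be omitted. Taking $P=Q$ in the first form gives the rule $P\su R$. A \emph{model} assigns a subset of a vector space to each symbol so that all rules hold. An intersection of models is a model. So, given initial sets for some symbols, there is a least model containing them, which we call their \emph{closure}.

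\begin{propo}\label{propo}
There is a rule system $\Pi$ with distinguished symbols $I_i,A_i,B_i,O_i$ for $i\in[23]$, in which no $I_i$, $A_i$ or $B_i$ is a conclusion, such that the following holds. For every prime $p$ there are positive integers $C,s_0$ and a real $\eta>0$, and for every $s\geq s_0$ there are subspaces $L_1,\dots,L_{23}$ of $X=\Fp^{8s^C}$, with this property.

Let $Y_0\su Y$ be vector spaces, and let $K_1,\dots,K_{23}$ be subspaces of $Y_0$ of codimension at most $2^s$ in $Y_0$. Then there are sets $\sA_i,\sB_i\su X\times Y$ such that, for every $E\su X\times Y$ of density at most $\eta$, the closure of
$$I_i=L_i\times Y_0,\qquad A_i=\sA_i\mi E,\qquad B_i=\sB_i\mi E\qquad(i\in[23])$$
satisfies $O_i=\{0\}\times K_i$ for all $i\in[23]$.
\end{propo}

Thus fixed rules turn exact knowledge of 23 subspaces of codimension polynomial in $s$ into exact knowledge of any 23 subspaces of codimension $2^s$. They do so with the help of auxiliary sets, a small part of which may be erased adversarially. Iterating this step gives the tower.

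Several ingredients of the proof are classical. The use of Hamming balls to control sumsets goes back to Ruzsa's niveau sets \cite{ruzsa}. We also use the designs of Nisan and Wigderson \cite{nw}, the decoding of polynomials along lines \cite{bf}, and the encoding of a computation by local constraints \cite{cook}.

Section \ref{sect2} proves Proposition \ref{propo}, assuming one lemma whose proof occupies Section \ref{sect3}. In Section \ref{sect4} we iterate the proposition and obtain Theorems \ref{theo1} and \ref{theo2}.

\textit{Notation.} We write $[m]=\{1,\dots,m\}$. All vector spaces are finite and over $\Fp$, and implicit constants may depend on $p$. For points $x,y$ we write $x\oplus y=-x-y$. If $P$ and $Q$ are closed under negation, then $P\oplus Q=P+Q$.

\section{Proof of Proposition \ref{propo}}\label{sect2}

We first record that subspaces suffice to generate any efficiently described set. Let $X'=(\Fp^4)^M$. Consider a Boolean circuit of NAND gates that has at most $M$ inputs and gates in total and accepts at least one input. Consider also a linear map which sends input vectors, viewed as $0/1$ vectors over $\Fp$, into $X'$. We call the set of all scalar multiples of images of accepted inputs \emph{$M$-computable}.

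\begin{lem}\label{lem-circuit}
There is a rule system $\Pi_0$ with distinguished symbols $I_1,\dots,I_{23}$, which are not conclusions, and $S_1,\dots,S_7$, such that the following holds for all $p$ and $M$. For any $M$-computable sets $\sS_1,\dots,\sS_7\su X'$, there are subspaces $L_1=\{0\},L_2,\dots,L_{23}$ of $X=X'\times X'$ such that, for all $Y_0\su Y$, the closure of the sets $I_i=L_i\times Y_0$ in $X\times Y$ has $S_j=\sS_j\times\{0\}\times Y_0$ for all $j\in[7]$.
\end{lem}

The lemma is proved in Section \ref{sect3}. The system $\Pi$ will consist of $\Pi_0$ and one further group of rules for each of $K_1,\dots,K_{23}$. We begin by describing a decoding network, which depends only on $p$ and $s$.

Let $s$ be large, let $q=p^t$ satisfy $4s\leq q<4ps$, and put $d=t(s+1)$. An \emph{address} is a pair $\alpha=(z,\theta)\in\F_q^s\times\F_q$. We identify the set of addresses linearly with $\Fp^d$. A list of addresses \emph{decodes} $\omega\in\{0,1\}^s$ if there are $z_0\in\F_q^s$ and $s+1$ distinct nonzero $\tau\in\F_q$ such that, for each of these $\tau$, the elements $\theta$ for which $(\omega+\tau z_0,\theta)$ is in the list span $\F_q$ over $\Fp$.

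Let $a=\lceil\log_2 d\rceil$ and $\ell=a+s+1$. The network has nodes in layers $0,\dots,\ell$. Each node outside layer $0$ has \emph{first children} and \emph{second children} in the preceding layer.
\begin{itemize}
\item For $0\leq j\leq a$, layer $j$ consists of all lists of $2^j$ addresses, with repetitions allowed. For $j\geq1$, the first child of a list is its first half and the second child is its second half.
\item Layer $a+1$ is $\{0,1\}^s$. Every list in layer $a$ that decodes $\omega$ is both a first and a second child of $\omega$.
\item For $1\leq j\leq s$, layer $a+1+j$ is $\{0,1\}^{s-j}$. The first child of a string $v$ is $v0$ and the second child is $v1$.
\end{itemize}
The unique node in layer $\ell$ is the \emph{root}. Suppose that some addresses are declared \emph{good}. A node in layer $0$ is \emph{alive} if it is good. Any other node is alive if it has an alive first child and an alive second child.

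\begin{claim}\label{claim-alive}
If at least $9/10$ of the addresses are good, then the root is alive.
\end{claim}

\begin{proof}
Call $z\in\F_q^s$ good if $(z,\theta)$ is good for more than half of all $\theta$. These $\theta$ then span $\F_q$, and at least $4/5$ of all $z$ are good. Fix $\omega\in\{0,1\}^s$. For uniformly random $z_0$, each point $\omega+\tau z_0$ with $\tau\neq0$ is uniformly distributed. So for some $z_0$, at least $\frac45(q-1)\geq s+1$ values of $\tau$ give good points. Take $s+1$ such values, and for each take a basis of $t$ good values of $\theta$. This gives a list of $d$ good addresses that decodes $\omega$, and we pad it by repetitions to length $2^a$. Lists of good addresses are alive, so $\omega$ is alive. As this holds for all $\omega$, every node in the later layers is alive.
\end{proof}

Next we encode the nodes by vectors. Let $\rho$ be a power of $p$ with $d^3\leq\rho<pd^3$, put $m=\rho^2$, and identify $[m]$ with $\F_\rho^2$. For an address $\alpha\in\Fp^d$, let $\Delta_\alpha\su[m]$ be the graph of the polynomial over $\F_\rho$ of degree less than $d$ whose coefficient vector is $\alpha$. Then
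\begin{equation}\label{eq-design}
|\Delta_\alpha|=\rho,\qquad |\Delta_\alpha\cap\Delta_\beta|<d\quad\text{for }\alpha\neq\beta.
\end{equation}
Each node $v$ gets a nonzero code $e_v\in\{0,1\}^m\su\Fp^m$. The code of an address $\alpha$ is the indicator vector of $\Delta_\alpha$. A node in a later layer is written as a binary string whose length depends only on the layer and is $O(d^2)$. Its code is this string, preceded by a $1$ and padded with zeros. Distinct nodes in one layer have distinct $0/1$ codes, so their codes are not proportional.

Let $\Xi=(\Fp^m)^{\ell+1}$, with elements $\xi=(\xi_0,\dots,\xi_\ell)$. The \emph{cell} of a node $v$ in layer $j$ is
$$\Xi_v=\{\xi\in\Xi\mid \xi_0=\dots=\xi_{j-1}=0,\ \xi_j\in\Fp^*e_v\}.$$
The cells are pairwise disjoint and do not contain $0$. We need the following seven subsets of $\Xi$.
\begin{itemize}
\item $F$ is the union of the cells in layer $0$, and $F'$ is the cell of the root.
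\item For $\pi\in\{0,1\}$, the set $\Xi^\pi$ is the union of the cells in the layers of parity $\pi$.
\item $R_0$ is the set of $\xi$ that lie in a cell of some layer $j<\ell$ and have $\xi_{j+1}=0$.
\item $R_1$ is the set of $\xi$ such that $\xi\in\Xi_u$ and $\xi_{j+1}\in\Fp^*e_v$, for some node $u$ in a layer $j<\ell$ and some node $v$ of which $u$ is a first child. The set $R_2$ is defined likewise with second children.
\end{itemize}
Each of these sets is nonempty and closed under multiplication by $\Fp^*$. Membership in each can be verified in time polynomial in $s$, given as a witness the layer, the nodes involved and, where needed, the data $z_0$ and $\tau$ for decoding. The verification needs only arithmetic in fields of size $s^{O(1)}$ and Gaussian elimination, so it is performed by a circuit of size $s^{O(1)}$. Write each coordinate of $\xi$ as a sum of $p-1$ input bits. We see that there is a constant $C$ such that, for $M=s^C$, each of the seven sets becomes $M$-computable when $0$ is added to it. Here we take $C$ large enough that $4M\geq m(\ell+1)$, and we regard $\Xi$ as the span of the first $m(\ell+1)$ coordinates of $X'$.

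Let $X=X'\times X'$, of dimension $8s^C$, and identify $\Xi$ with $\Xi\times\{0\}\su X$. Let $L_1,\dots,L_{23}$ be given by Lemma \ref{lem-circuit}. For each of our seven sets $S$, the system $\Pi_0$ then has a symbol whose value in the closure is
$$\widehat S=(S\cup\{0\})\times Y_0.$$
We denote this symbol by $\widehat S$ as well. No further rule will have a symbol of $\Pi_0$ as its conclusion.

Now fix $i\in[23]$, and drop the index $i$ from $K_i,A_i,B_i,O_i,\sA_i,\sB_i$. We add the following rules, with new symbols $N^\pi,P^\pi_\sigma,Q^\pi_\sigma,Z$ for each $i$. Here $\pi$ ranges over $\{0,1\}$.
\begin{gather}
(A\oplus B)\cap\widehat F\su N^0,\label{rule1}\\
N^\pi\cap\widehat R_\sigma\su P^\pi_\sigma\qquad(\sigma=0,1,2),\label{rule2}\\
(P^\pi_\sigma\oplus P^\pi_0)\cap\widehat{\Xi^{1-\pi}}\su Q^{1-\pi}_\sigma\qquad(\sigma=1,2),\label{rule3}\\
Q^\pi_1\cap Q^\pi_2\su N^\pi,\label{rule4}\\
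N^\pi\cap\widehat{F'}\su Z,\qquad (Z\oplus Z)\cap I_1\su O.\label{rule5}
\end{gather}
This completes the definition of $\Pi$, which does not depend on $p$ or $s$.

We next attach a subspace of $Y_0$ to each node. As $K$ has codimension at most $2^s$ in $Y_0$, there is a linear map $\varphi\colon Y\to\Fp^{\{0,1\}^s}$ with $Y_0\cap\ker\varphi=K$. Let $\varphi_y$ be the multilinear polynomial in $s$ variables over $\Fp$ whose values on $\{0,1\}^s$ are $\varphi(y)$. For an address $\alpha=(z,\theta)$, define the linear functional
$$\lambda_\alpha(y)=\Tr_{\F_q/\Fp}\big(\theta\,\varphi_y(z)\big).$$
For a list $v$, let $H_v$ be the set of $y\in Y_0$ with $\lambda_\alpha(y)=0$ for all $\alpha$ in $v$. For a string $v$ in a layer beyond $a$, let $H_v$ be the set of $y\in Y_0$ with $\varphi_y(\omega)=0$ for all $\omega\in\{0,1\}^s$ that begin with $v$. Every $H_v$ contains $K$, and the subspace at the root equals $K$. Furthermore,
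\begin{equation}\label{eq-children}
H_u\cap H_{u'}\su H_v\quad\text{whenever $u$ is a first child and $u'$ is a second child of $v$.}
\end{equation}
This is immediate unless $v$ lies in layer $a+1$. In that case, suppose that $u$ decodes $\omega$ and $y\in H_u$. Since the trace form is nondegenerate, the polynomial $\tau\mapsto\varphi_y(\omega+\tau z_0)$ has $s+1$ roots. Its degree is at most $s$, so it vanishes at $\tau=0$, and $y\in H_\omega$.

We can now define $\sA$ and $\sB$. For $x=(x',x'')\in X$, let $\alpha(x)\in\Fp^d$ consist of the first $d$ coordinates of $x''$, and let $x_*$ be the next coordinate of $x''$. For $c\in\Fp$, let $n_c(x)$ be the number of $k\in\Delta_{\alpha(x)}$ with $x'_k=c$. Note that the coordinates of $x'$ indexed by $[m]$ are those of the block $\xi_0$. Take any function $b\colon\Fp^d\to\Fp$ and put $\nu=0$. (The freedom to vary $b$ and $\nu$ is used only for Theorem \ref{theo2}.) Set
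\begin{align*}
\sA&=\{(x,y)\mid n_c(x)\leq\rho/p-d\text{ for all }c\neq0,\ \ \lambda_{\alpha(x)}(y)=0,\ \ x_*=b(\alpha(x))\},\\
\sB'&=\{(x,y)\mid n_0(x)\leq\rho/p-d,\ \ \lambda_{\alpha(x)}(y)=0,\ \ x_*=b(\alpha(x))+\nu\},
\end{align*}
and $\sB=-\sB'$. Thus $\sA\oplus\sB=\sB'-\sA$. Points of $\sA$ satisfy $n_0(x)\geq\rho/p+d$.

Fix an address $\alpha$, and let $x$ be uniformly random subject to $\alpha(x)=\alpha$. As $s\to\infty$, the vector $((n_c(x)-\rho/p)/\sqrt\rho)_{c\neq0}$ converges in distribution to a nondegenerate centered Gaussian, and $d/\sqrt\rho\to0$. So for $s\geq s_0$, the first condition defining $\sA$ holds with probability at least some $\kappa>0$ that depends only on $p$. The three conditions involve disjoint sets of coordinates. Hence $\sA$ has density at least $\kappa/p^2$ in each \emph{fiber} $\{(x,y)\mid\alpha(x)=\alpha\}$.

Put $\eta=\kappa/(60p^2)$, and let $E$ have density at most $\eta$. Declare an address good if $E\cup(-E)$ has density at most $\kappa/(3p^2)$ in its fiber. By Markov's inequality, at least $9/10$ of the addresses are good. The next claim is the central point of the construction.

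\begin{claim}\label{claim-read}
We have $(\sA\oplus\sB)\cap\widehat F\su\bigcup_\alpha\Xi_\alpha\times H_\alpha$. If $\alpha$ is good, then $\Xi_\alpha\times K\su(\sA\mi E)\oplus(\sB\mi E)$.
\end{claim}

\begin{proof}
Let $(x_1,y_1)\in\sA$ and $(x_2,y_2)\in\sB'$, and suppose that $(\xi,y)=(x_2-x_1,y_2-y_1)$ lies in $\widehat F$. Then $x_1''=x_2''$, so the two points have the same address $\alpha$. Since $n_0(x_1)-n_0(x_2)\geq2d$, the block $\xi_0$ is nonzero in at least $2d$ coordinates of $\Delta_\alpha$. In particular $\xi\neq0$, so $\xi\in\Xi_\beta$ for some address $\beta$, and $\xi_0$ has support $\Delta_\beta$. By \eqref{eq-design}, this forces $\beta=\alpha$. Also $y\in Y_0$ and $\lambda_\alpha(y)=0$, so $y\in H_\alpha$.

For the second statement, let $\zeta=(\xi,y)\in\Xi_\alpha\times K$, say with $\xi_0=ce_\alpha$ and $c\neq0$. Translation by $\zeta$ permutes the fiber of $\alpha$ and preserves $x_*$ and $\lambda_\alpha$. On this fiber we have $n_0(x+\xi)=n_{-c}(x)$. So the translation maps the part of $\sA$ in the fiber into $\sB'$. As $\kappa/p^2>2\kappa/(3p^2)$, there is a point $\zeta_1\in\sA$ in the fiber such that neither $\zeta_1$ nor $\zeta_1+\zeta$ lies in $E\cup(-E)$. Then $\zeta_2=-(\zeta_1+\zeta)$ lies in $\sB\mi E$, and $\zeta_1\oplus\zeta_2=\zeta$.
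\end{proof}

From now on, symbols denote their values in the closure considered in Proposition \ref{propo}.

\begin{claim}\label{claim-upper}
The set $N^\pi$ is contained in the union of the sets $\Xi_v\times H_v$ over the nodes $v$ in layers of parity $\pi$.
\end{claim}

\begin{proof}
We use induction on the number of rule applications needed to derive a point. Points produced by \eqref{rule1} are covered by Claim \ref{claim-read}.

Consider an application of \eqref{rule3} to $(\xi,y)\in P^\pi_\sigma$ and $(\xi',y')\in P^\pi_0$. By induction, these points lie in $\Xi_u\times H_u$ and $\Xi_{u'}\times H_{u'}$, for nodes $u,u'$ in layers $j,j'$ of parity $\pi$. Also $\xi\in R_\sigma$ and $\xi'\in R_0$. Unless $j=j'$ and $\xi_j+\xi'_j=0$, the vector $\xi\oplus\xi'$ is nonzero and its first nonzero block has index $\min(j,j')$. That index has parity $\pi$, so the filter rejects the point.

So $j=j'$ and $\xi_j+\xi_j'=0$, and hence $u=u'$. Since $\xi'_{j+1}=0$, we get $\xi\oplus\xi'\in\Xi_v$ for a node $v$ of which $u$ is a first child (if $\sigma=1$) or a second child (if $\sigma=2$). Also $y\oplus y'\in H_u$.

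The cells are disjoint. So a point produced by \eqref{rule4} lies in $\Xi_v\times(H_{u_1}\cap H_{u_2})$ for some node $v$ with first child $u_1$ and second child $u_2$. Now apply \eqref{eq-children}.
\end{proof}

\begin{claim}\label{claim-lower}
If $v$ is an alive node in a layer of parity $\pi$, then $\Xi_v\times K\su N^\pi$.
\end{claim}

\begin{proof}
For layer $0$, this follows from Claim \ref{claim-read} and \eqref{rule1}. Let $v$ be alive in layer $j+1$, let $(\xi,y)\in\Xi_v\times K$, and let $u$ be an alive first child of $v$. Let $\xi'$ have $e_u$ in block $j$ and zeros in all other blocks. Then $\xi'\in\Xi_u\cap R_0$ and $\xi\oplus\xi'\in\Xi_u\cap R_1$. By induction and \eqref{rule2}, we have $(\xi',0)\in P^{1-\pi}_0$ and $(\xi\oplus\xi',-y)\in P^{1-\pi}_1$. Applying \eqref{rule3} to these two points gives $(\xi,y)\in Q^\pi_1$. An alive second child gives $(\xi,y)\in Q^\pi_2$ in the same way, and \eqref{rule4} completes the induction.
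\end{proof}

The root is alive by Claim \ref{claim-alive}, and its subspace is $K$. So Claims \ref{claim-upper} and \ref{claim-lower} show that $Z=F'\times K$. Since $I_1=\{0\}\times Y_0$ and $F'$ is nonempty and closed under negation, \eqref{rule5} gives $O=\{0\}\times K$. This proves Proposition \ref{propo}.

\begin{remark}\label{rem-twist}
Suppose that we take $\nu=1$ instead of $\nu=0$. Then a point of $\sA$ and a point of $\sB'$ never have the same $x''$. So \eqref{rule1} produces nothing, and $N^\pi,P^\pi_\sigma,Q^\pi_\sigma,Z,O$ are all empty. For either value of $\nu$, all these sets lie in the subspace $\{x''=0\}$. The values of the symbols of $\Pi_0$ do not depend on $b$ or $\nu$.
\end{remark}

\section{Proof of Lemma \ref{lem-circuit}}\label{sect3}

Every set constructed in this section has the form $S\times Y_0$, where $S\su X$ is closed under scalar multiplication. We therefore omit the factor $Y_0$, and we may read $\oplus$ as $+$. We identify $X'$ with $X'\times\{0\}$.

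For a linear map $\Theta\colon X'\to X'$, let $\operatorname{gr}\Theta=\{(x,\Theta x)\mid x\in X'\}$. If $S\su X'$ is closed under scalar multiplication, then
$$(S+\operatorname{gr}\Theta)\cap(\{0\}\times X')=\{0\}\times\Theta(S)$$
and
$$\big((\{0\}\times\Theta(S))+\operatorname{gr}\mathrm{id}\big)\cap(X'\times\{0\})=\Theta(S).$$
So two rules and two new symbols produce $\Theta(S)$ from $S$, provided that $X'\times\{0\}$, $\{0\}\times X'$, $\operatorname{gr}\mathrm{id}$ and $\operatorname{gr}\Theta$ are among the subspaces $L_i$.

Let $\Phi_0\su\Fp^4$ be the union of the four lines spanned by the vectors $(1,u,v,1-uv)$ with $u,v\in\{0,1\}$. The last coordinate is the NAND of $u$ and $v$. Let $\Phi_1$ be the copy of $\Phi_0$ in the first of the $M$ blocks of $X'$. If its four lines are among the $L_i$, then four rules produce $\Phi_1$. Let $\Theta_0$ be the linear map that moves each block one place to the right, discards the last block and puts zero in the first. The least set $\Phi$ satisfying
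$$\Phi_1\su\Phi,\qquad\Theta_0(\Phi)+\Phi_1\su\Phi$$
is $\Phi=\Phi_0^M$. So a fixed finite set of rules produces $\Phi_0^M$, using also $\operatorname{gr}\Theta_0$.

\begin{claim}
Every $M$-computable set has the form $\Theta(\Phi_0^M\cap L)$ for some subspace $L\su X'$ and some linear map $\Theta\colon X'\to X'$.
\end{claim}

\begin{proof}
Give each input and each gate of the circuit its own block. The \emph{value} of an input is the second coordinate of its block, and the value of a gate is the fourth coordinate of its block. Define $L$ by the following homogeneous linear conditions.
\begin{itemize}
\item The first coordinates of all $M$ blocks are equal.
\item In the block of a gate, the second and third coordinates equal the values of its two arguments.
\item The value of the output equals the common first coordinate.
\end{itemize}
Take a point of $\Phi_0^M\cap L$, and let $c$ be its common first coordinate. If $c=0$, then the point is zero. Otherwise, dividing it by $c$ gives a $0/1$ vector that records an accepting computation. Conversely, every accepting computation is recorded by a point of $\Phi_0^M\cap L$ with $c=1$. Let $\Theta$ extract the values of the inputs and then apply the linear map from the definition of the computable set.
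\end{proof}

So each $\sS_j$ is produced from $\Phi_0^M$ by three rules, using two more subspaces, namely $L$ and $\operatorname{gr}\Theta$. Altogether we have used $X'\times\{0\}$, $\{0\}\times X'$, $\operatorname{gr}\mathrm{id}$, $\operatorname{gr}\Theta_0$, four lines and $2\cdot7$ further subspaces. With $L_1=\{0\}$ this makes $23$. The rules do not depend on $p$, $M$ or the circuits, so Lemma \ref{lem-circuit} follows.

\section{Proof of Theorem \ref{theo1} and Theorem \ref{theo2}}\label{sect4}

Let $\eps$ be small and $h=\lceil\eps^{-1/11}\rceil$. We will run $h$ copies of $\Pi$, which we call \emph{levels}, and feed the outputs of each level into the next.

Take $C,s_0,\eta$ from Proposition \ref{propo}. Let $s_1\geq s_0$ be a large constant, and put $s_{j+1}=\lfloor2^{s_j/(2C)}\rfloor$. If $s_1$ is large enough, then $s_1/(4C)\geq2$ and $s_{j+1}/(4C)\geq2^{s_j/(4C)}$ for all $j$. Hence the sequence increases and $s_j\geq\tow(j)$. Also $8s_{j+1}^C\leq2^{s_j}$.

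Let $X_j$ and $L_{j,i}\su X_j$ be the space and subspaces given by the proposition for $s=s_j$. Put
$$W=X_1\times\dots\times X_h\times X_\infty,$$
where $X_\infty$ is an arbitrary vector space that serves to adjust the dimension. For $j\in[h]$ let
$$V_{j,i}=\{0\}\times\dots\times\{0\}\times L_{j,i}\times X_{j+1}\times\dots\times X_h\times X_\infty,$$
and let $V_{h+1,i}=\{0\}\times\dots\times\{0\}\times X_\infty$.

For level $j$, write $W=X_j\times Y$, and let $Y_0\su Y$ be the subspace on which the factors $X_1,\dots,X_{j-1}$ vanish. Then $V_{j,i}=L_{j,i}\times Y_0$. Also $V_{j+1,i}=\{0\}\times K_i$, where $K_i$ has codimension at most $2^{s_j}$ in $Y_0$. So Proposition \ref{propo} gives sets $\sA_{j,i},\sB_{j,i}\su W$ with the following property.
\begin{itemize}
\item[($*$)] For every $E\su W$ of density at most $\eta$, the closure under $\Pi$ of $I_i=V_{j,i}$, $A_i=\sA_{j,i}\mi E$ and $B_i=\sB_{j,i}\mi E$ has $O_i=V_{j+1,i}$ for all $i$.
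\end{itemize}
For a symbol $P$ of $\Pi$, let $P^{(j)}\su W$ be its value in this closure when $E=\emptyset$.

All levels have to share the same symbols. We keep them apart using a few extra coordinates.

\begin{claim}\label{claim-gamma}
There are a vector space $T$ with $|T|=h^{5+o(1)}$ and pairwise disjoint sets $\Gamma_1,\dots,\Gamma_h\su T\mi\{0\}$, each closed under negation, such that
\begin{itemize}
\item[(i)] each $\Gamma_j$ spans $T$ and satisfies $\Gamma_j\su\Gamma_j\oplus\Gamma_j$;
\item[(ii)] $(\Gamma_j\oplus\Gamma_{j'})\cap\Gamma_{j''}=\emptyset$ unless $j=j'=j''$.
\end{itemize}
\end{claim}

\begin{proof}
Let $\mu$ be the least positive integer with $p^{\mu-1}>(2p\mu h)^5$, and let $T=\Fp^\mu$. We choose vectors $v_{j,k},v'_{j,k}$ for $j\in[h]$ and $k\in[\mu]$, one at a time, so that any six of them are linearly independent and $v_{j,1},\dots,v_{j,\mu}$ is a basis for each $j$. This is possible, because each step excludes at most $(2p\mu h)^5+p^{\mu-1}<p^\mu$ vectors. Let $\Gamma_j$ consist of the nonzero points of the planes spanned by $v_{j,k}$ and $v'_{j,k}$, for $k\in[\mu]$. Then (i) is clear. Any three distinct planes among those chosen have a direct sum. So three nonzero points of these planes can sum to zero only if they lie in the same plane, which gives (ii). Disjointness follows similarly.
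\end{proof}

Let $\Gamma=\bigcup_j\Gamma_j$ and $G=\Fp\times T\times T\times W$. We identify $T\times T\times W$ with the subspace of $G$ on which the first coordinate vanishes. For every large $n$, we can choose $X_\infty$ so that $G\cong\Fpn$. The \emph{basic sets} are
\begin{gather*}
\Lambda=\Gamma\times T\times W,\qquad\Lambda'=T\times\Gamma\times W,\qquad\Last=\Gamma_h\times T\times W,\\
D=\bigcup_{j<h}\Gamma_j\times\Gamma_j\times W,\qquad D'=\bigcup_{j<h}\Gamma_{j+1}\times\Gamma_j\times W,\qquad J_i=\Gamma_1\times T\times V_{1,i}\quad(i\in[23]).
\end{gather*}
Each basic set has the form $\Omega\times V$, where $\Omega\su T^2\mi\{0\}$ is closed under negation and $V\su W$ is a subspace of density at least $1/|X_1|$. Its two \emph{seeds} are $\{1\}\times\Omega\times V$ and $\{-1\}\times\{0\}\times V$.

Define a rule system $\Sigma$ as follows. Its symbols are those of $\Pi$, one symbol for each basic set and for each seed, symbols $U_i$ for $i\in[23]$, and a symbol $\Stop$. Its rules are the following.
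\begin{itemize}
\item[(a)] $P'\oplus P''\su P$ for each basic set $P$ with seeds $P',P''$.
\item[(b)] The rules of $\Pi$, with $\Lambda$ inserted as the filter in each $\oplus$-rule that has none.
\item[(c)] For each $i\in[23]$, the rules
$$J_i\su I_i,\quad O_i\cap D\su U_i,\quad(U_i\oplus U_i)\cap\Lambda'\su U_i,\quad U_i\cap D'\su I_i,\quad(I_i\oplus I_i)\cap\Lambda\su I_i.$$
\item[(d)] $O_1\cap\Last\su\Stop$.
\end{itemize}

A \emph{color} is a set of symbols of $\Sigma$ that contains $R$ whenever it contains $P$ and $Q$ and $P\cap Q\su R$ is a rule. Let $r$ be the number of colors. A triple of colors $(\chi_1,\chi_2,\chi_3)$ belongs to $\cH$ if at least one of the following holds.
\begin{itemize}
\item There is a rule $(P\oplus Q)\cap S\su R$ with $P\in\chi_1$, $Q\in\chi_2$, $S\in\chi_3$ and $R\notin\chi_3$. The condition on $S$ is dropped if there is no filter.
\item All three colors contain $\Stop$.
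\end{itemize}
Note that $r$ and $\cH$ do not depend on $p$, $\eps$ or $n$.

We now assign subsets of $G$ to the symbols. Basic sets and seeds are as defined above. We put
$$P=\bigcup_{j\leq h}\Gamma_j\times T\times P^{(j)}\ \ \text{for symbols $P$ of }\Pi,\qquad U_i=\bigcup_{j<h}T\times\Gamma_j\times V_{j+1,i},\qquad\Stop=O_1\cap\Last.$$

\begin{claim}\label{claim-model}
This assignment is a model of $\Sigma$.
\end{claim}

\begin{proof}
Rules (a) and (d) hold with equality. Every filter in (b) is contained in $\Lambda$. So by Claim \ref{claim-gamma}(ii), the three points in any application of a $\oplus$-rule in (b) belong to the same level. The sets $\Gamma_j$ are disjoint, so intersections also take place within one level. Within level $j$ the rules hold, because the sets $P^{(j)}$ form a model of $\Pi$.

For (c), recall that $I_i^{(j)}=V_{j,i}$, and that $O_i^{(j)}=V_{j+1,i}$ for $j<h$ by ($*$). This gives the first, second and fourth rule. The third and fifth rule follow from Claim \ref{claim-gamma}(ii), since the $V_{j,i}$ are subspaces.
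\end{proof}

Let $f$ color each point of $G$ by the set of symbols whose sets contain it. By Claim \ref{claim-model}, this is a coloring with our $r$ colors, and its only forbidden triangles are those inside $\Stop$. We have $\Stop=\Gamma_h\times T\times V_{h+1,1}$, which has density at most $1/|X_h|\leq1/\tow(h)$ in $G$. So $f$ has at most $N^2/\tow(h)$ forbidden triangles.

\begin{proof}[Proof of Theorem \ref{theo1}]
It remains to show that $f$ is $\eps$-far from $\cH$-free. Suppose that $g$ is $\cH$-free and differs from $f$ at no more than $\eps N$ points. For a symbol $P$, let $P^g$ be the set of points whose color under $g$ contains $P$. These sets satisfy all intersection rules. They also satisfy every instance of a $\oplus$-rule in which the three points are nonzero. Every point used below is nonzero, because its component in $\Fp\times T\times T$ is nonzero.

Let $E$ be the set of $w\in W$ such that $f$ and $g$ differ at some point with $W$-component $w$. The density of $E$ is at most $p|T|^2\eps\leq\eps^{1/11-o(1)}$. For small $\eps$, this is less than both $\eta$ and $1/(2|X_1|)$.

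First, $P^g\supseteq P$ for each basic set $P=\Omega\times V$. Indeed, let $(\gamma,w)\in\Omega\times V$. As $|V|>2|E|$, there is $w'\in V$ such that neither $w'$ nor $-w-w'$ lies in $E$. The points $(1,-\gamma,-w-w')$ and $(-1,0,w')$ lie in the two seeds and keep their colors. So rule (a) puts $(0,\gamma,w)$ in $P^g$.

We now show by induction on $j\in[h]$ that
\begin{equation}\label{eq-ind}
\Gamma_j\times T\times V_{j,i}\su I_i^g\qquad\text{for all }i\in[23].
\end{equation}
For $j=1$ this follows from the rule $J_i\su I_i$. Assume \eqref{eq-ind} for some $j$. For each symbol $P$ of $\Pi$, put
$$P^*=\{w\in W\mid\Gamma_j\times T\times\{w\}\su P^g\}.$$
By Claim \ref{claim-gamma}(i), every element of $\Gamma_j\times T$ has the form $\gamma_1\oplus\gamma_2$ with $\gamma_1,\gamma_2\in\Gamma_j\times T$. Together with $\Lambda^g\supseteq\Lambda$ and the rules (b), this shows that the sets $P^*$ form a model of $\Pi$. We have $I_i^*\supseteq V_{j,i}$, $A_i^*\supseteq\sA_{j,i}\mi E$ and $B_i^*\supseteq\sB_{j,i}\mi E$. So ($*$) gives
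\begin{equation}\label{eq-out}
\Gamma_j\times T\times V_{j+1,i}\su O_i^g\qquad\text{for all }i\in[23].
\end{equation}

Suppose that $j<h$, and write $V=V_{j+1,i}$. The rule $O_i\cap D\su U_i$ gives $\Gamma_j\times\Gamma_j\times V\su U_i^g$. Consider the set of all $c\in T$ with $\{c\}\times\Gamma_j\times V\su U_i^g$. It contains $\Gamma_j$, and it is closed under $\oplus$ by Claim \ref{claim-gamma}(i) and the third rule in (c). Since $\Gamma_j=-\Gamma_j$, this set contains $0$. It is therefore closed under negation and addition, and so it equals $T$, because $\Gamma_j$ spans $T$.

The rule $U_i\cap D'\su I_i$ now gives $\Gamma_{j+1}\times\Gamma_j\times V\su I_i^g$. The same argument in the second factor $T$, using the last rule in (c), gives $\Gamma_{j+1}\times T\times V\su I_i^g$. This is \eqref{eq-ind} for $j+1$.

Thus \eqref{eq-out} holds for $j=h$, and rule (d) gives $\Gamma_h\times T\times\{0\}\su\Stop^g$. By Claim \ref{claim-gamma}(i), this set contains a triangle of nonzero points. That triangle is forbidden, which contradicts the choice of $g$.
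\end{proof}

Finally, we use the parameters $b$ and $\nu$ to hide the obstruction from every tester.

\begin{proof}[Proof of Theorem \ref{theo2}]
Let $d$ be the length of an address at level $h$, so that $d\geq s_h+2$. For $x\in G$, let $\alpha(x)\in\Fp^d$ be the address of the $X_h$-component of $x$. This is a surjective linear map. Let $f_{b,\nu}$ be the coloring obtained as above when the sets $\sA_{h,i},\sB_{h,i}$ are all defined with the function $b\colon\Fp^d\to\Fp$ and the value $\nu\in\{0,1\}$. The other levels are kept fixed.

We have shown that $f_{b,0}$ is $\eps$-far from $\cH$-free for every $b$. The proof of Claim \ref{claim-model} also applies to $f_{b,1}$, since it does not use the values of the outputs at level $h$. By Remark \ref{rem-twist} these outputs are empty, and hence so is $\Stop$. Therefore $f_{b,1}$ is $\cH$-free.

Choose $b$ uniformly at random, and let $\Psi$ be an independent uniformly random invertible linear map of $G$. We run a tester making at most $k=s_h$ queries on $f_{b,\nu}\circ\Psi$. As usual (see for instance \cite{bx}), its run can be simulated from the function $f_{b,\nu}\circ\psi$, where $\psi\colon\Fp^k\to G$ is a uniformly random injective linear map. Indeed, assign the next unused basis vector of $\Fp^k$ to each query outside the span of the earlier queries, and extend linearly. So it suffices to bound the total variation distance between the distributions of $f_{b,0}\circ\psi$ and $f_{b,1}\circ\psi$.

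By a union bound, $\alpha\circ\psi$ fails to be injective with probability at most $p^{k-d}\leq1/4$. Fix $\psi$ such that $\alpha\circ\psi$ is injective. The point $0$ lies in none of our sets. The nonzero points in the image of $\psi$ have distinct nonzero addresses. By Remark \ref{rem-twist}, their colors depend on $b$ and $\nu$ only through the sets $\sA_{h,i}$ and $\sB_{h,i}$.

For such a point $x$, the value $b(\alpha(x))$ can affect only whether $x$ lies in the sets $A_i$ and whether $-x$ lies in the sets $B_i$. It can affect the former only if the count $n_0$ at $x$ is at least $\rho/p+d$. It can affect the latter only if this count is at most $\rho/p-d$. So each $x$ involves at most one of the two values $b(\alpha(x))$ and $b(\alpha(x))+\nu$. Either value is uniformly distributed, and the values for distinct $x$ are independent. Hence, for this $\psi$, the distribution of $f_{b,\nu}\circ\psi$ does not depend on $\nu$.

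The acceptance probabilities for $\nu=0$ and $\nu=1$ thus differ by at most $1/4$. For an $\eps$-tester they differ by at least $1/3$. So every $\eps$-tester makes more than $s_h\geq\tow(h)$ queries.
\end{proof}

\end{document}
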